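\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Concentration values of the Brezis--Nirenberg problem in dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of $-\Delta u=\lambda u+|u|u$ in a smooth bounded domain of $\mathbb R^6$, with zero boundary data, which have bounded energy and blow up as $\lambda\to\bar\lambda>0$. No assumption is made on the number, the signs or the shapes of the bubbles. We prove that each blow-up point $x_0$ is an interior critical point of the weak limit $v$, and that $\bar\lambda=-2\theta v(x_0)$, where $\theta\in[-1,1]$ is the mean sign of the solution in the blow-up region. Thus the compactness theorem of Devillanova and Solimini holds in dimension six whenever $|v|<\bar\lambda/2$, and this bound is optimal.

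Conversely, every zero of nonzero degree of the resulting limit system is a blow-up limit. We deduce that the profile conjectured by Iacopetti and Vaira occurs in every convex domain, with no symmetry or nondegeneracy assumption. In the ball we find infinitely many further concentration values, which violate the conjectured identity and accumulate at the radial one.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This paper is about the loss of compactness in the problem
\begin{equation}\label{BN}
\begin{cases}
-\Delta u=\la u+|u|^{p-1}u&\text{in }\Om,\\
u=0&\text{on }\partial\Om,
\end{cases}
\end{equation}
introduced by Brezis and Nirenberg \cite{BN}. Here $\Om\subset\R^N$ is a smooth bounded domain, $\la>0$ and $p=\frac{N+2}{N-2}$. We write $\la_1$ for the first Dirichlet eigenvalue of $-\Delta$ in $\Om$.

A sequence $(\la_n,u_n)$ of solutions of \eqref{BN} will be called a \emph{blowing-up sequence} if
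\[
\la_n\to\bar\la>0,\qquad u_n\rightharpoonup v\ \text{ in }H^1_0(\Om),\qquad \sup_\Om|u_n|\to\infty .
\]
Following \cite{AGGPV}, we then call $\bar\la$ a \emph{concentration value}. Devillanova and Solimini \cite{DS} proved that there are no blowing-up sequences if $N\ge7$. In lower dimensions they do exist, and one would like to know at which values $\bar\la$, at which points, and with which weak limits.

For radial solutions in a ball these questions were answered by Atkinson, Brezis and Peletier \cite{ABP}, by Iacopetti and Pacella \cite{IP}, and by Amadori, Gladiali, Grossi, Pistoia and Vaira \cite{AGGPV}. For $N=4,5$, Iacopetti and Vaira \cite{IV} showed that $\la_1$ is a concentration value in symmetric domains. Li, Vaira, Wei and Wu \cite{LVWW1} extended this to every eigenvalue and every domain. In these examples the weak limit is zero.

For $N=6$ a different picture was conjectured in the last remark of \cite{IV}. Up to a change of sign, a negative bubble should form on top of a positive solution $v$ of \eqref{BN}, at a point $x_0$ and at a value $\bar\la\in(0,\la_1)$ such that
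\begin{equation}\label{conj}
\bar\la=2v(x_0).
\end{equation}
Pistoia and Vaira \cite{PV} constructed such solutions in generic domains, under nondegeneracy conditions. Further constructions in dimension six are in \cite{LVWW2}. Analogous conditions on closed manifolds appear in Druet's analysis of positive solutions \cite{Dr} and in the examples of Robert and V\'etois \cite{RV}.

In the opposite direction, necessary conditions for sign-changing blow-up in low dimensions are known when there is a single bubble or when the energy is low: see Premoselli and Robert \cite{PR}, Cheikh Ali and Premoselli \cite{CP}, and He, Liu, Wei and Wu \cite{HLWW}. A general sequence is harder to handle. By Struwe's theorem \cite{St} it carries finitely many bubbles, but these may cluster, form towers and change sign, and the sign-changing solutions of the limit equation are not classified.

Our first aim is to find the law obeyed by \emph{all} blowing-up sequences. After passing to a subsequence, which we always do, there is a finite nonempty set $\cS\subset\overline\Om$ of \emph{blow-up points} outside which $u_n\to v$ locally in $C^1$ (Lemma \ref{lem:S}). Fix $x_0\in\cS$, a closed ball centred at $x_0$ that contains no other blow-up point, and $M>\sup_\Om|v|$. Let $E_n$ be the set of points of $\Om$ in this ball where $|u_n|>M$, and put
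\begin{equation}\label{theta}
\theta_n(x_0):=\frac{\int_{E_n}|u_n|^{p-1}u_n\,dx}{\int_{E_n}|u_n|^{p}\,dx}\in[-1,1].
\end{equation}
This is the mean sign of $u_n$ in the blow-up region. We shall see that, up to $o(1)$, it does not depend on the ball or on $M$.

\begin{theorem}\label{main6}
Let $N=6$, let $(\la_n,u_n)$ be a blowing-up sequence and let $x_0$ be any of its blow-up points. Then $x_0\in\Om$, the numbers $\theta_n(x_0)$ converge to some $\theta\ne0$, and
\begin{equation}\label{law}
\nabla v(x_0)=0,\qquad \bar\la=-2\,\theta\,v(x_0).
\end{equation}
In particular $|v(x_0)|\ge\bar\la/2$. If $(u_n)$ is uniformly bounded from above near $x_0$, then \eqref{conj} holds.
\end{theorem}

So, in dimension six, a sequence of solutions with $\la_n\to\bar\la>0$ and $u_n\rightharpoonup v$ converges strongly as soon as $\sup_\Om|v|<\bar\la/2$. The weak limit of a blowing-up sequence is never zero, and blow-up never occurs on $\partial\Om$. The same proof gives the following.

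\begin{theorem}\label{main45}
Let $N=4,5$, and let $x_0\in\Om$ be a blow-up point of a blowing-up sequence. Then either $v(x_0)=0$ and $\nabla v(x_0)=0$, or $\theta_n(x_0)\to0$. The first alternative holds if $(u_n)$ is uniformly bounded from one side near $x_0$.
\end{theorem}

We turn to the converse of Theorem \ref{main6}. Let $N=6$, and let $\Gamma$ be a closed subgroup of $O(6)$, possibly trivial, which leaves $\Om$ invariant. Let $V$ be the space of vectors fixed by $\Gamma$, and $d=\dim V$. A $\Gamma$-invariant solution $Q\in D^{1,2}(\R^6)$ of $-\Delta Q=|Q|Q$ is called \emph{admissible} if:
\begin{enumerate}
\item[(Q1)] the $\Gamma$-invariant solutions $Z\in D^{1,2}(\R^6)$ of $-\Delta Z=2|Q|Z$ are spanned by $2Q+y\cdot\nabla Q$ and by the derivatives $\partial_eQ$, $e\in V$;
\item[(Q2)] $A:=\int_{\R^6}|Q|Q\,dy>0$;
\item[(Q3)] either $d=0$, or $Q(-y)=Q(y)$ for all $y$.
\end{enumerate}
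We set
\[
B:=\int_{\R^6}Q^2\,dy,\qquad t_Q:=\frac{B}{2A}\ge\frac12,\qquad Q_{\de,x}(y):=\de^{-2}Q\Big(\frac{y-x}{\de}\Big).
\]
The standard bubble $U(y)=24(1+|y|^2)^{-2}$ is admissible for every $\Gamma$ (see \cite{BE}), and $t_U=\frac12$.

Let $E$ be the space of $\Gamma$-invariant functions in $C^{1,1/2}(\overline\Om)$ which vanish on $\partial\Om$. Let $i^*$ be the inverse of the Dirichlet Laplacian, and $\nabla_V$ the component of the gradient along $V$. For $(\la,v,x)\in\R\times E\times(\Om\cap V)$ define
\begin{equation}\label{Phi}
\Phi(\la,v,x):=\Big(t_Q\la-v(x),\ \ v-i^*[\la v+|v|v],\ \ \nabla_Vv(x)\Big).
\end{equation}
Since $\nabla v(x)\in V$ for $x\in V$, the zeros of $\Phi$ are the solutions of \eqref{BN} which satisfy \eqref{law} at $x$ with $\theta=-A/B$. The map $\Phi$ is a compact perturbation of the identity, so its Leray--Schauder degree is defined.

\begin{theorem}\label{converse}
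Let $Q$ be admissible. Let $\cO\subset\R\times E\times V$ be a bounded open set on which $(\la,x)$ stays in a compact subset of $(0,\infty)\times\Om$. Assume that $\Phi\neq0$ on $\partial\cO$ and that $\deg(\Phi,\cO,0)\ne0$. Then, for every small $\de>0$, there is $(\la_\de,v_\de,x_\de)\in\cO$ such that \eqref{BN} with $\la=\la_\de$ has a solution
\begin{equation}\label{form}
u_\de=v_\de-Q_{\de,x_\de}+O(\de^{7/4})\qquad\text{in }H^1(\Om).
\end{equation}
Every sequence $\de\to0$ has a subsequence along which $(\la_\de,v_\de,x_\de)$ converges to a zero $(\bar\la,v,x_0)\in\cO$ of $\Phi$. In particular $\bar\la$ is a concentration value.
\end{theorem}

In a convex domain the degree can be computed, even if the positive solutions or their critical points are degenerate.

\begin{theorem}\label{convex}
Let $\Om\subset\R^6$ be a smooth bounded convex domain, invariant under $\Gamma$, and let $Q$ be admissible. Then there are $\bar\la\in(0,\la_1)$, a positive solution $v$ of \eqref{BN} with $\la=\bar\la$, and a critical point $x_0$ of $v$ such that $v(x_0)=t_Q\bar\la$. Moreover, there is a blowing-up sequence of sign-changing solutions of the form \eqref{form} with $(\la_\de,v_\de,x_\de)\to(\bar\la,v,x_0)$.

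In particular, taking $\Gamma$ trivial and $Q=U$, blow-up with the profile conjectured in \cite{IV} and with the identity \eqref{conj} occurs in every smooth bounded convex domain of $\R^6$.
\end{theorem}

The identity \eqref{conj} is, however, only one of infinitely many possibilities.

\begin{theorem}\label{ball}
Let $\Om$ be the unit ball of $\R^6$. There is exactly one $\la_*\in(0,\la_1)$ for which \eqref{BN} has a positive solution with $\la_*=2v(0)$. There is a sequence of pairwise distinct concentration values $\bar\la_k\to\la_*$. Each of them is attained by a sequence which blows up at the origin and has a positive weak limit $v_k$ with $2v_k(0)>\bar\la_k$.
\end{theorem}

Hence the concentration values do not form a discrete set, even in the ball.

\begin{remark}
Several questions are not settled here. We do not determine which values of $\theta$ can occur in \eqref{law}. We do not prove that the degree in Theorem \ref{converse} is nonzero for some $\cO$ when $\Om$ is not convex. We do not discuss the side from which $\la$ approaches $\bar\la$, which was also part of the conjecture in \cite{IV}. Nor do we decide whether \eqref{BN} has infinitely many solutions for every $\la$ when $N=6$ (see the open questions in \cite{LVWW2}).
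\end{remark}

Let us describe the proofs. Local Pohozaev identities are the basic tool of \cite{DS}, and from there we also take the idea of centring the dilation outside $\Om$ at a boundary point. What is different here is that we never decompose $u_n$ into bubbles. Near $x_0$ we subtract from $u_n$ a bounded \emph{exact} solution with the same boundary values, and we apply the identity to the difference $w_n$. By homogeneity all critical terms cancel. The surviving terms are of order $m_n=\int|w_n|^p$, while the errors are $O(m_n^2)$, whatever the shape of $w_n$.

For the converse we use a Lyapunov--Schmidt reduction. The equation is split into an inner and an outer part, as is usual in gluing constructions (see for instance \cite{dPMPP}). We invert only the inner part. The outer part is left to degree theory, with $\la$ as one of the unknowns, and this is why no nondegeneracy of $v$ is needed. Theorem \ref{ball} uses the crown solutions of del Pino, Musso, Pacard and Pistoia \cite{dPMPP}. These have served as building blocks for \eqref{BN} in other regimes in \cite{SWW}; for nodal profiles see also \cite{New}.

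\section{Notations and some preliminary results}

We write $\|u\|=(\int_\Om|\nabla u|^2)^{1/2}$, we let $(\cdot,\cdot)$ be the corresponding scalar product, and $|u|_q$ is the $L^q$-norm. The outer unit normal is $\nu$, and $e_1>0$ is a first eigenfunction. We set $f(s)=|s|^{p-1}s$ and $F(s)=\frac{1}{p+1}|s|^{p+1}$. Weak solutions of \eqref{BN} belong to $C^2(\overline\Om)$.

The next lemma is the standard small-energy estimate. It follows from the argument of Brezis and Kato \cite{BK} and Moser's iteration. By Kato's inequality it applies to the modulus of a solution, extended by zero outside $\Om$.

\begin{lemma}\label{lem:eps}
There is $\epsilon_0=\epsilon_0(N)>0$ with the following property. Let $0\le w\in H^1(B_{2\rho})$ satisfy $-\Delta w\le w^p+\Lambda w+\kappa$, with constants $\Lambda\ge0$ and $\kappa\in[0,1]$. If $\int_{B_{2\rho}}w^{p+1}\le\epsilon_0$, then
\[
\sup_{B_\rho}w\le C(N,\rho,\Lambda)\big(|w|_{L^{p+1}(B_{2\rho})}+\kappa\big).
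\]
\end{lemma}

\begin{lemma}\label{lem:S}
Let $(\la_n,u_n)$ solve \eqref{BN}, with $\la_n\to\bar\la\ge0$ and $u_n\rightharpoonup v$ in $H^1_0(\Om)$. Then $v$ solves \eqref{BN} with $\la=\bar\la$. Along a subsequence there is a finite set $\cS\subset\overline\Om$ such that $u_n\to v$ in $C^1_{loc}(\overline\Om\setminus\cS)$ and, for all $x_0\in\cS$ and $\rho>0$,
\[
\liminf_{n}\int_{\Om\cap B_\rho(x_0)}|u_n|^{p+1}\ge\epsilon_0,\qquad \sup_{\Om\cap B_\rho(x_0)}|u_n|\to\infty .
\]
\end{lemma}

\begin{proof}
Extract a subsequence along which the measures $|u_n|^{p+1}dx$ converge weakly. Let $\cS$ be the set of atoms of the limit with mass at least $\epsilon_0$. Outside $\cS$, apply Lemma \ref{lem:eps} and elliptic estimates.
\end{proof}

In Section \ref{sec:degree} we use three known facts about positive solutions $v$ of \eqref{BN} when $N=6$.
\begin{enumerate}
\item[(F1)] (de Figueiredo, Lions and Nussbaum \cite{FLN}.) There are $\epsilon,C>0$, depending only on $\Om$, such that $v(x)\le C\int_\Om ve_1$ whenever $\dist(x,\partial\Om)<2\epsilon$. Their argument applies because $(\la s+s^2)/s^2$ is nonincreasing.
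\item[(F2)] (Chen and Lin \cite{CL}; see also Li and Zhang \cite{LZ}.) There is a universal constant $C$ such that, if $B_{3R}(y)\subset\Om$ and $\max_{\overline B_R(y)}v\ge\la$, then
\[
\max_{\overline B_R(y)}v\cdot\min_{\overline B_{2R}(y)}v\le CR^{-4}.
\]
This is their Harnack inequality for $-\Delta z=z+z^2$, applied to $z(x)=\la^{-1}v(x/\sqrt\la)$.
\item[(F3)] (Grossi and Takahashi \cite{GT}.) Let $G$ be the Green function of $\Om$ and $\tau$ its Robin function. If $\Om$ is convex, $l\ge2$ and $a_1,\dots,a_l>0$, then
\[
\sum_ja_j^2\tau(x_j)-\sum_{i\ne j}a_ia_jG(x_i,x_j)
\]
has no critical point with $x_1,\dots,x_l\in\Om$ distinct.
\end{enumerate}

Finally we recall the crown solutions. Let $\Gamma_k\subset O(6)$ be generated by the rotation of angle $2\pi/k$ in the $(y_1,y_2)$-plane and by the reflections $y_j\mapsto-y_j$, $j=2,\dots,6$.
\begin{enumerate}
\item[(F4)] (\cite{dPMPP}.) For large $k$ there is a sign-changing $\Gamma_k$-invariant solution $Q_k\in D^{1,2}(\R^6)$ of $-\Delta Q=|Q|Q$ such that, uniformly in $\R^6$ as $k\to\infty$,
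\[
Q_k=U-\sum_{j=1}^kU_{\mu_k,\xi_j}+o\Big(U+\sum_{j=1}^kU_{\mu_k,\xi_j}\Big).
\]
Here $\mu_k=O(k^{-2})$, and the points $\xi_j$ are the vertices of a regular polygon.
\item[(F5)] (Musso and Wei \cite{MW}.) Along a sequence $k\to\infty$, the $D^{1,2}$-kernel of $-\Delta-2|Q_k|$ is spanned by the variations of $Q_k$ under translations, dilations, rotations and special conformal transformations.
\end{enumerate}

\section{The singular part of a blowing-up sequence}\label{sec:local}

In this section $N\in\{4,5,6\}$, so that $2\le p\le3$. We fix a blowing-up sequence and a point $x_0\in\cS$. All balls are centred at $x_0$, and $D=\Om\cap B_r$. The radius $r$ is so small that $\overline B_r\cap\cS=\{x_0\}$. It will be decreased a finite number of times, independently of $n$.

\subsection{The decomposition}

\begin{lemma}\label{lem:reg}
If $r$ is small, then for large $n$ there is $v_n\in H^1(D)\cap L^\infty(D)$ such that
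\[
-\Delta v_n=\la_nv_n+f(v_n)\ \text{ in }D,\qquad u_n-v_n\in H^1_0(D).
\]
Moreover $v_n\to v$ in $L^\infty(D)$ and in $C^1(\overline\Om\cap\overline B_{r/2})$.
\end{lemma}

\begin{proof}
Let $h_n$ be harmonic in $D$ and equal to $u_n-v$ on $\partial D$. On $\partial\Om$ this difference vanishes, and on $\overline\Om\cap\partial B_r$ it tends to zero uniformly. Hence $|h_n|_\infty\to0$.

The inverse $T$ of the Dirichlet Laplacian of $D$ has norm at most $r^2/(2N)$ on $L^\infty(D)$. So, if $r$ is small and $n$ is large, the map
\[
\psi\mapsto T\big[\la_n(v+h_n+\psi)+f(v+h_n+\psi)-\bar\la v-f(v)\big]
\]
is a contraction of the unit ball of $L^\infty(D)$, with constant $\frac12$. It sends $0$ to $o(1)$, so its fixed point $\psi_n$ tends to zero. Put $v_n=v+h_n+\psi_n$.

Both $v_n-v$ and its Laplacian tend to zero uniformly in $D$, and $v_n-v$ vanishes on $\partial\Om\cap B_r$. The $C^1$ convergence follows from local elliptic estimates.
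\end{proof}

We define
\[
w_n:=u_n-v_n\in H^1_0(D),\qquad m_n:=\int_D|w_n|^p\,dx .
\]
Since $u_n$ is unbounded near $x_0$ and $v_n$ is not, $m_n>0$. Since $u_n\to v$ in $L^p(\Om)$, we have $m_n\to0$. The function $w_n$ solves
\begin{equation}\label{eqw}
-\Delta w_n=\la_nw_n+f(v_n+w_n)-f(v_n)\qquad\text{in }D .
\end{equation}

\begin{lemma}\label{lem:w}
If $r$ is small, then for every $\rho\in(0,r)$ and all large $n$
\begin{gather}
\int_{D\cap B_\rho}|w_n|\le C\rho^2m_n,\label{w1}\\
\sup_{D\setminus B_\rho}w_n^2+\int_{D\setminus B_\rho}|\nabla w_n|^2\le C_\rho m_n^2,\label{w2}
\end{gather}
with $C$ independent of $\rho$. Moreover, if $1\le q\le2$ and $q<p$, then
\begin{equation}\label{w3}
\int_D\min\{w_n^2,|w_n|^q\}=o(m_n).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $|v_n|\le|v|_\infty+1$. Then \eqref{eqw} gives $|\Delta w_n|\le C(|w_n|+|w_n|^p)$, with $C$ independent of $r$. By the maximum principle
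\[
|w_n(x)|\le C\int_D|x-y|^{2-N}\big(|w_n|+|w_n|^p\big)\,dy .
\]
Since $\int_{B_\rho}|x-y|^{2-N}dx\le C\rho^2$ for every $y$, we obtain
\[
\int_{D\cap B_\rho}|w_n|\le C\rho^2\big(|w_n|_1+m_n\big),\qquad 0<\rho\le r .
\]
Take $\rho=r$, with $Cr^2\le\frac12$. This gives $|w_n|_1\le m_n$, and \eqref{w1} follows.

In $D\setminus B_{\rho/4}$ both $u_n$ and $v_n$ are uniformly bounded, so there $|\Delta w_n|\le C_\rho|w_n|$. Hence $|w_n|$, extended by zero, satisfies $-\Delta|w_n|\le C_\rho|w_n|$ in $\R^N\setminus\overline B_{\rho/4}$. The local bound for subsolutions gives $|w_n|\le C_\rho|w_n|_1$ outside $B_{\rho/2}$. Caccioppoli's inequality then gives \eqref{w2}.

For \eqref{w3}, use $|s|^q\le\epsilon|s|^p+C_\epsilon|s|$ in $B_\rho$, and \eqref{w2} outside $B_\rho$. The integral is at most
\[
\epsilon m_n+CC_\epsilon\rho^2m_n+C_\rho m_n^2 .
\]
Divide by $m_n$, and let $n\to\infty$, then $\rho\to0$, then $\epsilon\to0$.
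\end{proof}

Put
\[
R(a,s):=f(a+s)-f(a)-f'(a)s,\qquad \vartheta_n:=\frac1{m_n}\int_Df(w_n)\,dx .
\]

\begin{lemma}\label{lem:limits}
We have $\theta_n(x_0)=\vartheta_n+o(1)$. If $g_n\to g$ uniformly in $D$ and $g$ is continuous on $\overline D$, then
\begin{equation}\label{Rlim}
\frac1{m_n}\int_Dg_n\,R(v_n,w_n)=g(x_0)\,\vartheta_n+o(1).
\end{equation}
Finally, $\frac{1}{m_n}\int_Dg_nw_n^2\to\kappa_Ng(x_0)$, where $\kappa_6=1$ and $\kappa_4=\kappa_5=0$.
\end{lemma}

\begin{proof}
By \eqref{w2}, the measures $m_n^{-1}|w_n|^pdx$ converge to the Dirac mass at $x_0$. For $a$ in a bounded set,
\[
|R(a,s)-f(s)|\le C\min\{s^2,|s|^{p-1}\}.
\]
Indeed, for $|s|\le1$ both $R(a,s)$ and $f(s)$ are $O(s^2)$, because $p\ge2$. For $|s|\ge1$ we have $|f(a+s)-f(s)|\le C|s|^{p-1}$ and $|f(a)+f'(a)s|\le C|s|$. So \eqref{Rlim} follows from \eqref{w3} with $q=p-1$.

The last claim is clear if $N=6$, where $p=2$. If $N=4,5$ it is \eqref{w3} with $q=2$.

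The sets $E_n$ in \eqref{theta} shrink to $x_0$, so they lie in $D$ for large $n$. On $E_n$ we have $|w_n|\ge c>0$, while on $D\setminus E_n$ we have $|w_n|\le C$. In both cases
\[
\big|f(u_n)1_{E_n}-f(w_n)\big|\le C\min\{w_n^2,|w_n|^{p-1}\}.
\]
By \eqref{w3}, the numerator in \eqref{theta} is $m_n\vartheta_n+o(m_n)$ and the denominator is $m_n+o(m_n)$.
\end{proof}

\subsection{The Pohozaev identity}

Fix $\chi\in C_c^\infty(B_{r/2})$ with $0\le\chi\le1$ and $\chi=1$ in $B_{r/4}$.

\begin{proposition}\label{prop:poh}
For every fixed $y\in\R^N$, as $n\to\infty$,
\begin{equation}\label{poh}
\kappa_N\bar\la+\Big(\frac{N-2}2v(x_0)+(x_0-y)\cdot\nabla v(x_0)\Big)\theta_n(x_0)
=\frac1{2m_n}\int_{\partial\Om}\chi|\nabla w_n|^2(x-y)\cdot\nu\,d\sigma+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Let $H(a,s)=F(a+s)-F(a)-f(a)s$. Then $\partial_sH=f(a+s)-f(a)$ and $\partial_aH=R$. The function $H$ is positively homogeneous of degree $p+1=\frac{2N}{N-2}$, so Euler's identity reads
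\begin{equation}\label{euler}
NH-\frac{N-2}2\,s\,\partial_sH=\frac{N-2}2\,a\,R .
\end{equation}
Write $w=w_n$ and $X=x-y$. The functions $w$ and $v_n$ are of class $C^2$ in $\overline\Om\cap\overline B_{r/2}$. We multiply \eqref{eqw} by $\chi\,(X\cdot\nabla w+\frac{N-2}2w)$ and integrate by parts. Every term containing $\nabla\chi$ is supported outside $B_{r/4}$ and is at least quadratic in $(w,\nabla w)$, so it is $O(m_n^2)$ by \eqref{w2}.

Since $w=0$ on $\partial\Om$, the left-hand side gives
\[
-\frac12\int_{\partial\Om}\chi|\nabla w|^2X\cdot\nu\,d\sigma+O(m_n^2).
\]
On the right-hand side we use $\partial_sH\,\nabla w=\nabla[H(v_n,w)]-R\,\nabla v_n$, and the fact that $H(v_n,w)=0$ on $\partial\Om$. We get
\[
-\int_D\chi\Big[\la_nw^2+NH-\frac{N-2}2\,w\,\partial_sH+R\,X\cdot\nabla v_n\Big]+O(m_n^2).
\]
By \eqref{euler}, therefore,
\[
\int_D\chi\Big[\la_nw^2+\Big(\frac{N-2}2v_n+X\cdot\nabla v_n\Big)R(v_n,w)\Big]
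=\frac12\int_{\partial\Om}\chi|\nabla w|^2X\cdot\nu\,d\sigma+O(m_n^2).
\]
Divide by $m_n$ and apply Lemmas \ref{lem:reg} and \ref{lem:limits}.
\end{proof}

\section{The reduction for $N=6$}\label{sec:red}

From now on $N=6$, so $f(s)=|s|s$ and $f'(s)=2|s|$. In this section $Q$ and $\cO$ are as in Theorem \ref{converse}. All estimates are uniform for $(\la,v,x)\in\overline\cO$.

\subsection{Setting of the problem}

Choose coordinates such that $V=\R^d\times\{0\}$, and put
\[
Z_0=2Q+y\cdot\nabla Q,\qquad Z_j=\partial_jQ\quad(1\le j\le d).
\]
These functions are linearly independent, because $Q$ is not invariant under a one-parameter group of translations or dilations. The Kelvin transform of $Q$ solves the same equation and is of class $C^2$. Hence $|\nabla^iQ|\le C(1+|y|)^{-4-i}$ for $i=0,1,2$.

Fix $r_0>0$ with $\overline B_{2r_0}(x)\subset\Om$ for all the points $x$ considered. Let $\eta$ be a smooth radial cut-off centred at $x$, equal to $1$ in $B_{r_0}(x)$ and supported in $B_{2r_0}(x)$. Define
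\[
W=\eta\,Q_{\de,x},\qquad Y_j=\eta\,(Z_j)_{\de,x}\quad(0\le j\le d).
\]
Writing $\varrho=|y-x|$, we have
\begin{equation}\label{bounds}
|W|+|Y_0|\le\frac{C\de^2}{(\de+\varrho)^4},\qquad |Y_j|\le\frac{C\de^3}{(\de+\varrho)^5}\quad(j\ge1).
\end{equation}
In particular
\begin{equation}\label{norms}
|W|_{3/2}+|Y_j|_{3/2}\le C\de^2|\log\de|^{2/3}\le C\de^{7/4},\qquad |Y_j|_3\le C\qquad(0\le j\le d).
\end{equation}
Moreover
\begin{equation}\label{errors}
-\Delta W=f(W)+h,\qquad-\Delta Y_j=f'(W)Y_j+h_j,
\end{equation}
where $h$ and $h_j$ vanish in $B_{r_0}(x)$ and are bounded by $C\de^2$. As $\de\to0$, the Gram matrix $(Y_i,Y_j)$ converges to that of the $Z_j$ in $D^{1,2}(\R^6)$, which is invertible.

Let $r\in(0,r_0)$ be a small number, to be fixed in Proposition \ref{prop:aux}. Let $\zeta$ be a smooth radial cut-off centred at $x$, with $0\le\zeta\le1$, equal to $1$ in $B_{r/2}(x)$ and supported in $B_r(x)$. Set
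\[
K(a,s):=\la s+f(a+s)-f(a)-f(s).
\]
Then $K(a,0)=0$ and
\begin{equation}\label{Klip}
|\partial_sK(a,s)|\le\la+2|a| .
\end{equation}
We look for a solution $u=v+w$, with $w=-W+\phi$, through the system
\begin{align}
-\Delta w&=f(w)+\zeta K(v,w)-\sum_{j=0}^dc_j\Delta Y_j,\label{inner}\\
-\Delta v&=\la v+f(v)+(1-\zeta)K(v,w).\label{outer}
\end{align}
If both equations hold and all the $c_j$ vanish, their sum is \eqref{BN}.

\subsection{A linear problem}

Let $\cK^\perp$ be the space of $\Gamma$-invariant functions in $H^1_0(\Om)$ which are orthogonal to $Y_0,\dots,Y_d$. Let $\Pi^\perp$ be the orthogonal projection onto it, and define
\[
L\phi:=\Pi^\perp\{\phi-i^*[f'(W)\phi]\},\qquad\phi\in\cK^\perp .
\]

\begin{lemma}\label{lem:lin}
For small $\de$ the operator $L$ is invertible on $\cK^\perp$, and $\|L^{-1}\|\le C_1$. The constant $C_1$ does not depend on $\de$, $x$ or $r$.
\end{lemma}

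\begin{proof}
The operator $L$ does not involve $r$, and it is a compact perturbation of the identity. So it is enough to exclude sequences $\de_n\to0$, $x_n$, and $\phi_n\in\cK^\perp$ with $\|\phi_n\|=1$ and $L\phi_n\to0$. For such sequences write
\[
\phi_n-i^*[f'(W)\phi_n]=L\phi_n+\sum_jb_j^nY_j .
\]
By \eqref{errors}, the scalar product of the left-hand side with $Y_j$ equals $\int h_j\phi_n=o(1)$. Hence $b_j^n\to0$.

Along a subsequence, $\tilde\phi_n(y)=\de_n^2\phi_n(x_n+\de_ny)$ converges weakly in $D^{1,2}(\R^6)$. The limit is a $\Gamma$-invariant solution of $-\Delta Z=2|Q|Z$ orthogonal to $Z_0,\dots,Z_d$, so it vanishes by (Q1). Therefore $\tilde\phi_n^2\rightharpoonup0$ in $L^{3/2}$. Since $Q\in L^3$,
\[
1=\|\phi_n\|^2=\int_\Om f'(W)\phi_n^2+o(1)\le2\int_{\R^6}|Q|\tilde\phi_n^2+o(1)=o(1),
\]
which is a contradiction.
\end{proof}

\subsection{Solving the inner equation}

\begin{proposition}\label{prop:aux}
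There is $r>0$ such that, for small $\de$, equation \eqref{inner} has a solution $w=-W+\phi$, with $\phi\in\cK^\perp$ and $c_j\in\R$, satisfying
\[
\|\phi\|\le C\de^{7/4},\qquad\sup_{\Om\setminus B_{r/2}(x)}|w|\le C\de^{7/4}.
\]
For fixed $\de$, the function $w\in H^1_0(\Om)$ and the numbers $c_j$ depend continuously on $(\la,v,x)$.
\end{proposition}

\begin{proof}
Put $\mathcal N(\phi)=f(-W+\phi)+f(W)-f'(W)\phi$. Since $f'$ is Lipschitz with constant $2$,
\[
|\mathcal N(\phi)|\le\phi^2,\qquad|\mathcal N(\phi)-\mathcal N(\psi)|\le2(|\phi|+|\psi|)|\phi-\psi| .
\]
By \eqref{errors}, equation \eqref{inner} is the same as
\begin{equation}\label{eqphi}
-\Delta\phi-f'(W)\phi=h+\mathcal N(\phi)+\zeta K(v,-W+\phi)-\sum_jc_j\Delta Y_j .
\end{equation}
So we need a fixed point of
\[
\mathcal T(\phi)=L^{-1}\Pi^\perp i^*\big[h+\mathcal N(\phi)+\zeta K(v,-W+\phi)\big].
\]
The operator $i^*$ is bounded from $L^{3/2}$ to $H^1_0$, and $|\zeta|_3\le Cr^2$. Hence \eqref{norms}, \eqref{Klip} and H\"older's inequality give
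\[
\|\mathcal T(0)\|\le C_2\de^{7/4},\qquad
\|\mathcal T(\phi)-\mathcal T(\psi)\|\le C_2\big(r^2+\|\phi\|+\|\psi\|\big)\|\phi-\psi\|,
\]
with $C_2$ independent of $r$. Fix $r$ so that $C_2r^2\le\frac14$. For small $\de$, the map $\mathcal T$ is then a contraction, with constant $\frac12$, of the ball of radius $2C_2\de^{7/4}$ in the space of $\Gamma$-invariant functions of $H^1_0(\Om)$. It depends continuously on the parameters, and so does its fixed point, which lies in $\cK^\perp$.

Testing \eqref{eqphi} with the $Y_j$ shows that the $c_j$ are continuous and uniformly bounded. Thus, outside $B_{r/8}(x)$, we have $|\Delta w|\le w^2+C|w|+C\de^2$, and the $L^3$-norm of $w$ there is $O(\de^{7/4})$. The pointwise bound follows from Lemma \ref{lem:eps}.
\end{proof}

\subsection{Estimates for the multipliers}

Let $I_j:=\sum_ic_i(Y_i,Y_j)$. All the $c_j$ vanish if and only if all the $I_j$ do.

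\begin{proposition}\label{prop:mult}
As $\de\to0$,
\[
I_0=-2A\de^2\big(t_Q\la-v(x)+O(\de^{1/2})\big),\qquad
I_j=A\de^3\big(\partial_jv(x)+O(\de^{1/2})\big)\quad(1\le j\le d).
\]
\end{proposition}

\begin{proof}
We test \eqref{eqphi} with $Y_j$, $0\le j\le d$. The left-hand side gives $\int h_j\phi=O(\de^{15/4})$. On the right-hand side,
\begin{gather*}
\int|hY_j|\le C\de^4,\qquad\int|\mathcal N(\phi)Y_j|\le|\phi|_3^2|Y_j|_3\le C\de^{7/2},\\
\int\zeta\,|K(v,-W+\phi)-K(v,-W)|\,|Y_j|\le C|\phi|_3|Y_j|_{3/2}\le C\de^{7/2}.
\end{gather*}
Hence
\begin{equation}\label{Ij}
I_j=-\int_\Om\zeta K(v,-W)Y_j+O(\de^{7/2}).
\end{equation}
Write $K(a,s)=\la s+2|s|a+P(a,s)$. We have $P(0,s)=0$ and $\partial_aP=2|a+s|-2|a|-2|s|$, so $|\partial_aP|\le4\min\{|a|,|s|\}$. For $a$ in a bounded set it follows that
\begin{equation}\label{P}
|P(a,s)|+|\partial_aP(a,s)|\le C|s|^{3/4}.
\end{equation}

Let $j=0$. By \eqref{bounds} we have $\int|W|^{3/4}|Y_0|\le C\de^{5/2}$ and $\int\varrho|W||Y_0|\le C\de^3$. Since $v$ is Lipschitz, rescaling gives
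\[
\int_\Om\zeta K(v,-W)Y_0=\de^2\Big(-\la\int_{\R^6}QZ_0+v(x)\int_{\R^6}2|Q|Z_0\Big)+O(\de^{5/2}).
\]
Integrating by parts,
\[
\int QZ_0=2B-3B=-B,\qquad\int2|Q|Z_0=4A+\int y\cdot\nabla f(Q)=-2A .
\]
So the bracket equals $\la B-2Av(x)=2A(t_Q\la-v(x))$, which proves the first formula.

Let $j\ge1$. By (Q3), $W$ is even and $Y_j$ is odd about $x$. Hence $\int\zeta K(v(x),-W)Y_j=0$. By \eqref{P} and the $C^{1,1/2}$ bound on $v$,
\[
K(v(y),-W)-K(v(x),-W)=2|W|\,\nabla v(x)\cdot(y-x)+O\big(\varrho^{3/2}|W|+\varrho|W|^{3/4}\big).
\]
By \eqref{bounds}, the integral of the last term against $|Y_j|$ is $O(\de^{7/2})$. Therefore
\[
\int_\Om\zeta K(v,-W)Y_j=\de^3\int_{\R^6}\big(\nabla v(x)\cdot y\big)\,\partial_jf(Q)\,dy+O(\de^{7/2})=-A\de^3\partial_jv(x)+O(\de^{7/2}).
\]
Together with \eqref{Ij}, this proves the second formula.
\end{proof}

\section{The degree in a convex domain}\label{sec:degree}

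In this section $\Om\subset\R^6$ is convex. The following a priori bound uses Theorem \ref{main6}, whose proof in Section \ref{sec:proofs} relies only on Section \ref{sec:local}.

\begin{proposition}\label{prop:apriori}
For every $t>0$ there is $C_*>0$ with the following property. If $v$ is a positive solution of \eqref{BN} with $\la>0$, and $v$ has a critical point $y\in\Om$ with $v(y)\le t\la$, then $\la\ge1/C_*$ and $|v|_\infty\le C_*$.
\end{proposition}

\begin{proof}
\textbf{Step 1: positive solutions have bounded energy.}
Testing \eqref{BN} with $e_1$ gives $\int v^2e_1=(\la_1-\la)\int ve_1$. Hence $\la<\la_1$ and $|v|_\infty\ge\la_1-\la$. By the Cauchy--Schwarz inequality we also get $\int ve_1\le C$. By (F1), $v\le C$ within distance $2\epsilon$ of $\partial\Om$.

Let $\Sigma=\{x\in\Om:\dist(x,\partial\Om)\ge\epsilon\}$. Green's formula gives $v(x)\ge c\int_\Sigma v^2$ whenever $\dist(x,\partial\Om)\ge\epsilon/3$. So (F2), with $R=\epsilon/3$, yields
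\begin{equation}\label{supinf}
v(x)\int_\Sigma v^2\le C\qquad\text{for all }x\in\Sigma\text{ with }v(x)\ge\la_1 .
\end{equation}
It follows that $\int_\Om v^3\le C$, and then that $\|v\|\le C$.

\textbf{Step 2: a violating sequence has $\la_n\to0$.}
Suppose that the statement fails along a sequence $(\la_n,v_n,y_n)$. We may assume that $\la_n\to\bar\la$ and $v_n\rightharpoonup v\ge0$. If $\bar\la>0$, then $|v_n|_\infty\to\infty$, and Theorem \ref{main6} applies with $\theta=1$. It gives $\bar\la=-2v(x_0)\le0$, which is absurd. So $\la_n\to0$.

\textbf{Step 3: the limit profile.}
Since $\Om$ is convex, Pohozaev's identity gives $v=0$. Since $|v_n|_\infty\ge\la_1-\la_n$, the set $\cS=\{x_1,\dots,x_l\}$ of Lemma \ref{lem:S} is not empty. By Step 1 it lies in the interior of $\Sigma$. Put
\[
m_n=\int_\Om v_n^2\to0,\qquad z_n=\frac{v_n}{m_n},\qquad\text{so that}\quad-\Delta z_n=\la_nz_n+\frac{v_n^2}{m_n}.
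\]
As in Lemma \ref{lem:w}, $z_n$ is bounded in $L^1(\Om)$, and locally uniformly bounded in $\overline\Om\setminus\cS$. So, along a subsequence, $v_n^2/m_n\rightharpoonup\sum_ja_j\de_{x_j}$ with $a_j\ge0$, and
\[
z_n\to z:=\sum_{j=1}^la_jG(\cdot,x_j)\qquad\text{in }C^1_{loc}(\overline\Om\setminus\cS).
\]
In particular $\int_\Sigma v_n^2=m_n(1+o(1))$, and \eqref{supinf} gives $|v_n|_\infty\le C/m_n$. Since $\int_{B_\rho(x_j)}v_n^3\ge\epsilon_0/2$ for large $n$, we get $\int_{B_\rho(x_j)}v_n^2\ge cm_n$, with $c$ independent of $\rho$. Thus $a_j>0$ for all $j$.

\textbf{Step 4: there is only one pole.}
Multiply the equation by $\nabla v_n$, integrate over a small ball $B_\rho(x_j)$, divide by $m_n^2$ and let $n\to\infty$. This gives
\[
\int_{\partial B_\rho(x_j)}\Big(\partial_\nu z\,\nabla z-\frac12|\nabla z|^2\nu\Big)d\sigma=0 .
\]
As $\rho\to0$, the left-hand side tends to $-a_j$ times the gradient at $x_j$ of the regular part of $z$. These gradients therefore vanish, which says that $(x_1,\dots,x_l)$ is a critical point of the function in (F3). Hence $l=1$.

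The function $(x-x_1)\cdot\nabla z$ is harmonic in $\Om\setminus\{x_1\}$. It is negative near $x_1$. It is negative on $\partial\Om$ by Hopf's lemma and convexity. So $\nabla z\neq0$ in $\overline\Om\setminus\{x_1\}$.

\textbf{Step 5: conclusion.}
Pohozaev's identity reads
\[
\la_nm_n=\frac12\int_{\partial\Om}|\nabla v_n|^2\,x\cdot\nu\,d\sigma\le Cm_n^2 .
\]
Hence $z_n(y_n)\le t\la_n/m_n\le C$. On the other hand $z_n(y_n)\ge\int G(y_n,\cdot)\,v_n^2/m_n$, and the right-hand side would be unbounded if $y_n\to x_1$. So a subsequence of $(y_n)$ converges to a point of $\overline\Om\setminus\{x_1\}$. At that point $\nabla z=0$, contradicting Step 4.
\end{proof}

Let $\mathcal P\subset E$ be the open cone of functions which are positive in $\Om$ and have $\partial_\nu v<0$ on $\partial\Om$. The set $\Om\cap V$ is convex, and it is not empty because it contains the barycentre of $\Om$. If $d=0$, the variable $x$ and the last component of $\Phi$ are to be omitted below.

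\begin{proposition}\label{prop:degree}
There is a set $\cO\subset(0,\infty)\times\mathcal P\times(\Om\cap V)$ which satisfies the assumptions of Theorem \ref{converse}, with $\deg(\Phi,\cO,0)=\pm1$.
\end{proposition}

\begin{proof}
Write $t=t_Q$. For $s\in[0,1]$ let
\[
\Phi^s(\la,v,x)=\big(t\la-v(x),\ v-i^*[\la v+sf(v)],\ \nabla_Vv(x)\big).
\]
Consider any zero of $\Phi^s$ with $\la>0$, $v\ge0$ and $x\in\Om\cap V$. Then $v\in\mathcal P$, $\nabla v(x)=0$ and $\la\le\la_1$. If $s=0$, then $\la=\la_1$. If $s>0$, then $sv$ solves \eqref{BN} and has the critical value $st\la\le t\la$, so Proposition \ref{prop:apriori} applies to it. In both cases, after enlarging $C_*$ if necessary, $\la\ge1/C_*$ and $sv\le C_*$.

The functions $v/|v|_\infty$ thus solve linear equations with uniformly bounded nonnegative coefficients, so they form a relatively compact subset of $E$. Each of their limits is nonnegative, nonzero and superharmonic, hence belongs to $\mathcal P$. Consequently the critical points $x$ stay in a compact subset of $\Om$, and $v(x)\ge c|v|_\infty$. Since $v(x)=t\la$, the functions $v$ are bounded in $E$.

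Choose an open set $\omega$, relatively compact in $\Om\cap V$, which contains all these points $x$. It contains in particular every critical point of $e_1$ in $V$. For $R$ large, no $\Phi^s$ vanishes on the boundary of
\[
\cO=\Big(\frac1{2C_*},2\la_1\Big)\times\{v\in\mathcal P:\|v\|_E<R\}\times\omega .
\]
So $\Phi=\Phi^1$ and $\Phi^0$ have the same degree.

Fix $x_*\in\omega$, and for $\sigma\in[0,1]$ consider the map
\[
\Big(t\la-(1-\sigma)v(x)-\sigma v(x_*),\ \ v-i^*[\la v],\ \ (1-\sigma)\nabla_Vv(x)+\sigma\nabla_Ve_1(x)\Big).
\]
At a zero in $\overline\cO$ we have $\la=\la_1$ and $v=ce_1$, with $c>0$ bounded independently of $R$. Then $\nabla_Ve_1(x)=0$. So, for $R$ large, there are no zeros on $\partial\cO$.

At $\sigma=1$ the map is a product. Its first factor, $(\la,v)\mapsto(t\la-v(x_*),v-i^*[\la v])$, has exactly one zero $(\la_1,v_0)$. Let $(\ell,\psi)$ be in the kernel of its differential there, so that
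\[
-\Delta\psi=\la_1\psi+\ell v_0,\qquad t\ell=\psi(x_*).
\]
Testing with $e_1$ gives $\ell=0$. Then $\psi$ is a multiple of $e_1$ which vanishes at $x_*$, so $\psi=0$. Hence the first factor has degree $\pm1$.

The second factor is $\nabla_Ve_1$. By excision its degree can be computed on $\Om\cap V$. On the boundary of this set $\nabla_Ve_1\cdot(x_*-x)>0$, so the degree is that of $x\mapsto x_*-x$, namely $(-1)^d$.
\end{proof}

\section{Proof of the main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main6}]
Suppose first that $x_0\in\partial\Om$, so that $v(x_0)=0$. Choose $\ell>0$ with $\ell|\nabla v(x_0)|\le\bar\la/2$, and put $y=x_0+\ell\nu(x_0)$. Since $(x_0-y)\cdot\nu(x_0)=-\ell$, we can take $r$ so small that $(x-y)\cdot\nu(x)\le0$ on $\partial\Om\cap B_r(x_0)$. Then the left-hand side of \eqref{poh} is at least $\bar\la/2$, while the right-hand side is at most $o(1)$. This is impossible.

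Hence $x_0\in\Om$. For small $r$ the boundary integral in \eqref{poh} disappears. The choice $y=x_0$ gives
\[
\bar\la+2v(x_0)\theta_n(x_0)\to0 .
\]
So $v(x_0)\neq0$, and $\theta_n(x_0)\to\theta:=-\bar\la/(2v(x_0))\neq0$. An arbitrary $y$ then gives $\theta\,(x_0-y)\cdot\nabla v(x_0)=0$, that is, $\nabla v(x_0)=0$.

If $(u_n)$ is bounded from above near $x_0$, take $M$ in \eqref{theta} larger than the bound. Then $\theta_n(x_0)=-1$ for large $n$, and \eqref{conj} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main45}]
Now $\kappa_N=0$ and there is no boundary integral in \eqref{poh}. Since $y$ is arbitrary, we get $v(x_0)\theta_n(x_0)\to0$ and $\theta_n(x_0)\nabla v(x_0)\to0$. This is the stated alternative. If $(u_n)$ is bounded from one side near $x_0$, then $|\theta_n(x_0)|=1$ for $M$ and $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $w$ and $I_j$ be as in Section \ref{sec:red}. On $\overline\cO$ define
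\[
\Phi_\de(\la,v,x)=\Big(-\frac{I_0}{2A\de^2},\ \ v-i^*\big[\la v+f(v)+(1-\zeta)K(v,w)\big],\ \ \Big(\frac{I_j}{A\de^3}\Big)_{1\le j\le d}\Big).
\]
By Proposition \ref{prop:aux} and \eqref{Klip}, the function $(1-\zeta)K(v,w)$ is $O(\de^{7/4})$ in $L^\infty$. It depends continuously on $(\la,v,x)$ in $L^3$, and hence in every $L^q$ with $q<\infty$. For $q>12$, the operator $i^*$ is compact from $L^q$ to $C^{1,1/2}$. So $\Phi_\de$ is a compact perturbation of the identity, and by Proposition \ref{prop:mult}
\[
\sup_{\overline\cO}\|\Phi_\de-\Phi\|\le C\de^{1/2}.
\]
The map $\Phi$ is proper on $\overline\cO$, so $\inf_{\partial\cO}\|\Phi\|>0$. Therefore $\deg(\Phi_\de,\cO,0)=\deg(\Phi,\cO,0)\neq0$ for small $\de$, and $\Phi_\de$ has a zero $(\la_\de,v_\de,x_\de)\in\cO$.

At this zero, \eqref{inner} and \eqref{outer} hold with all $c_j=0$. Hence $u_\de=v_\de-W+\phi$ solves \eqref{BN}. It has the form \eqref{form}, because $W-Q_{\de,x_\de}=O(\de^2)$ in $C^1(\overline\Om)$.

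Since $\Phi(\la_\de,v_\de,x_\de)\to0$, properness gives the convergence of subsequences to zeros of $\Phi$. Along such a subsequence $u_\de\rightharpoonup v$, and $|u_\de|^3$ concentrates at $x_0$. So it is a blowing-up sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Apply Theorem \ref{converse} to the set $\cO$ of Proposition \ref{prop:degree}. The limit $v$ belongs to $\mathcal P$, so it is positive and $\bar\la<\la_1$. The solutions $u_\de$ converge to $v>0$ away from $x_0$. Near $x_0$ their rescalings converge to $-Q$, which is somewhere negative by (Q2). Hence they change sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
For $t>0$ let $z_t$ solve
\[
z''+\frac5rz'+z+z^2=0,\qquad z(0)=t,\quad z'(0)=0,
\]
up to its first zero $\mathcal R(t)$. This zero exists by Sturm comparison, and it is simple. Hence $\mathcal R$ is real analytic on $(0,\infty)$.

Positive solutions of \eqref{BN} in the ball are radial and decreasing \cite{GNN}. So there is one with $v(0)=t\la$ if and only if $\la=\mathcal R(t)^2$, and then $v(x)=\la z_t(\sqrt\la|x|)$. In particular $\la_*=\mathcal R(1/2)^2$ is unique. Testing with $e_1$ gives
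\[
\frac{\la_1}{1+t}<\mathcal R(t)^2<\la_1 ,
\]
so $\mathcal R$ is not constant.

Let $k\to\infty$ along the sequence in (F5). The group $\Gamma_k$ fixes no nonzero vector, so $d=0$. Averaging over $\Gamma_k$ annihilates the generators of translations and of special conformal transformations. It also annihilates each generator $y_i\partial_j-y_j\partial_i$ with $i<j$, because this is odd under the reflection in $y_j$. By (F5), the invariant part of the kernel is spanned by $2Q_k+y\cdot\nabla Q_k$. This is (Q1).

In $\R^6$ we have $|U_{\mu,\xi}|_2=\mu|U|_2$. Hence (F4) gives
\[
|Q_k-U|_2\le Ck\mu_k+o(1)\to0 .
\]
So both $\int|Q_k|Q_k$ and $\int Q_k^2$ tend to $\int U^2$. Thus $Q_k$ is admissible for large $k$, and $t_k:=t_{Q_k}\to\frac12$. Since $Q_k$ changes sign, $t_k>\frac12$.

By Theorem \ref{convex}, $\bar\la_k=\mathcal R(t_k)^2$ is a concentration value. The blow-up takes place at the origin, and the weak limit $v_k$ is positive, with $2v_k(0)=2t_k\bar\la_k>\bar\la_k$. By continuity $\bar\la_k\to\la_*$. Since $\mathcal R$ is analytic and not constant, $\bar\la_k\ne\la_*$ for large $k$. A subsequence therefore consists of pairwise distinct values.
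\end{proof}

\end{document}
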